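\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\newcommand{\Op}{\operatorname{O}_p}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bU}{\mathbf{U}}

\begin{document}

\title[On products of Engel commutators]{On products of Engel commutators\\ and the Baer--Suzuki theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\begin{quote}
\noindent{\sc Abstract.} We prove that if $p=2$, $p=3$, or $p$ is a sufficiently large prime, then a $p$-element $x$ of a finite group $G$ lies in $\Op(G)$ whenever, for some $k$, the product of any two Engel commutators $[g,{}_kx]$, $g\in G$, is a $p$-element. This confirms for these primes a conjecture of Guralnick, Tong-Viet, and Tracey which generalizes both the Baer--Suzuki theorem and Baer's theorem on Engel elements. For all primes taken together, the conjecture is shown to have at most finitely many minimal counterexamples.
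\end{quote}
}

\section{Introduction}

In~\cite{GTT}, R.\,Guralnick, H.\,P.\,Tong-Viet, and G.\,Tracey proposed a common strengthening of two classical criteria for a $p$-element $x$ of a finite group $G$ to lie in $\Op(G)$. One is the Baer--Suzuki theorem, which requires all subgroups $\langle x,x^g\rangle$ to be $p$-groups. The other is Baer's theorem, which requires $x$ to be a left Engel element. Put $[g,{}_1x]=[g,x]$, $[g,{}_{k+1}x]=[[g,{}_kx],x]$, and
$$
\Gamma_k(x)=\{[g,{}_kx]\mid g\in G\}.
$$

\begin{conj}\label{C} {\rm\cite[Conjecture~1]{GTT}}
Let $x$ be a $p$-element of a finite group $G$. If there is $k\geqslant1$ such that $ab$ is a $p$-element for all $a,b\in\Gamma_k(x)$, then $x\in\Op(G)$.
\end{conj}

For $k=1$, this follows from a theorem of Guralnick and Malle~\cite[Theorem~1.4]{GM}. For arbitrary $k$, the conclusion is known if $\Gamma_k(x)$ generates a $p$-group~\cite{GTr}. It is not enough to assume that $\Gamma_k(x)$ consists of $p$-elements, as elements of order $5$ in $A_5$ and of order $3$ in $PSL_2(8)$ show~\cite{GTT}. It was observed in~\cite{GTT} that, for odd $p$, the conjecture reduces to simple groups. We know of no prime for which it has been proved.

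Our main result is as follows.

\begin{thm}\label{main}
Conjecture~{\rm\ref{C}} holds for $p=2$, for $p=3$, and for all sufficiently large primes~$p$.
\end{thm}

For the remaining primes, the conjecture is reduced to finitely many groups. Call a counterexample $(G,x)$ \emph{minimal} if no pair $(H/N,xN)$ with $x\in H\leqslant G$, $N\trianglelefteqslant H$, and $|H/N|<|G|$ is a counterexample.

\begin{thm}\label{finite}
Up to isomorphism, and for all primes $p$ together, Conjecture~{\rm\ref{C}} has at most finitely many minimal counterexamples $(G,x)$. In each of them, $p\geqslant5$ and $G$ is ${}^2B_2(32).5$, a sporadic group, or a simple group of Lie type other than $PSL_2(q)$.
\end{thm}

We do not settle these finitely many groups, and we give no explicit bound on their orders. Thus our results fall short of the full conjecture.

The difficulty is that $k$ is arbitrary. The sets $\Gamma_k(x)$ shrink to the set of periodic points of the map $g\mapsto[g,x]$, and in a minimal counterexample no nontrivial periodic point can be found in a proper subgroup containing~$x$. We construct such points from factorizations $x=uv$ with $u^2=v^3=1$. In linear and unitary groups, a factorization is obtained from a class multiplication coefficient to which very few characters contribute, as is customary in problems on generation~\cite{MSW,LM}. In exceptional groups, we let $t$ run over the torus containing $x$ and show that, for a suitable periodic point $a$, the products $aa^t$ meet maximal tori of more than one type. The method of detecting types of tori by a covering whose group is the Weyl group is well known, see~\cite{JKZ}, for example.

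\section{Preliminary facts}

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Permutations act on the right. The characteristic of a group of Lie type is denoted by $r$. As usual, $GL_n^\varepsilon(q)$ is $GL_n(q)$ or $GU_n(q)$ according as $\varepsilon=1$ or $\varepsilon=-1$, and similarly for $SL$ and $PSL$.

For $u,v,x\in G$, the number of pairs in $u^G\times v^G$ with product $x$ equals
\begin{equation}\label{frob}
\frac{|u^G||v^G|}{|G|}\sum_{\chi\in\operatorname{Irr}(G)}\frac{\chi(u)\chi(v)\overline{\chi(x)}}{\chi(1)}.
\end{equation}

A subgroup is \emph{weakly subnormal} in $G$ if it is subnormal in every proper subgroup containing it, but not in $G$. We need the following consequence of the classification of such subgroups. It depends on the classification of finite simple groups.

\begin{lem}\label{list} {\rm\cite[Theorem~3 and Table~1]{GTT}}
Let $\Op(G)=\operatorname{O}_{p'}(G)=1$ and let $\langle x\rangle$ be a weakly subnormal $p$-subgroup of $G$. Then one of the following holds:
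\begin{itemize}
\item[$(1)$] $p=2$ and $G=N\langle x\rangle$, where $N$ is a direct product of $m\geqslant1$ copies of a simple group $L$ which are permuted transitively by $x$; the group induced on $L$ by $\operatorname{N}_G(L)$ is $M_{10}$, or is $PSL_2(q)$ or $PGL_2(q)$ with $q\equiv-1\pmod 8$;
\item[$(2)$] $p=3$, $G=PSL_2(8).3$, and $x$ is an element of order $9$ outside the socle;
\item[$(3)$] $G=PSL_2(q)$, and either $q=p\geqslant5$ or $p$ is an odd divisor of $q+1$;
\item[$(4)$] $G=A_p$ and $p\geqslant13$;
\item[$(5)$] $G=PSL_n^\varepsilon(q)$, $n$ is an odd prime, and $\varepsilon q$ has order $n$ modulo $p$;
\item[$(6)$] $G$ is ${}^2B_2(q)$, ${}^2G_2(q)$, ${}^3D_4(q)$, ${}^2F_4(q)$, or $E_8(q)$, and the order of $q$ modulo $p$ is $4$, $6$, $12$, $12$, or one of $15$ and $30$, respectively;
\item[$(7)$] $p\geqslant5$ and $G$ is ${}^2B_2(32).5$, $M_{23}$, $J_1$, $J_4$, $Ly$, $Fi_{24}'$, or $B$.
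\end{itemize}
\end{lem}

We also need a form of the Lang--Weil theorem which covers the Suzuki and Ree groups. A locally closed subset of an affine space over $\overline{\mathbb F}_r$ has \emph{complexity} at most $c$ if the dimension of the space and the number and degrees of the equations and inequations defining the subset are at most $c$. The complexity of a morphism is that of its graph.

\begin{lem}\label{LW} {\rm\cite[Theorem~1.1]{Hr}, see also \cite{SV}}
For every $c$, there is a number $q_0$, independent of $r$, with the following property. Let $X$ be an irreducible variety, let $X_0$ be a nonempty open subset of $X$, and let $\gamma$ be an injective morphism from $X$ to an affine space, all of complexity at most $c$. Let $\sigma$ raise all coordinates to a power $r^e>q_0$. If $\sigma\gamma(X)=X$, then $\sigma\gamma$ has a fixed point in $X_0$.
\end{lem}

This is the existence part of Hrushovski's estimate, applied to the correspondence $\{(\gamma(z),z)\mid z\in X_0\}$.

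\section{Properties of the Engel sink}

Denote by $S=S(G,x)$ the set of periodic points of the map $g\mapsto[g,x]$ on $G$. This is the minimal left Engel sink of $x$ in the terminology of~\cite{KS}. It is contained in every $\Gamma_k(x)$ and equals $\Gamma_k(x)$ for large $k$. Therefore, the hypothesis of Conjecture~\ref{C} says precisely that
\begin{equation}\label{hyp}
ab\ \text{ is a $p$-element for all }\ a,b\in S.
\end{equation}
Since $1\in S$, it implies that $S$ consists of $p$-elements.

Clearly, $S\subseteq G'$, $S(H,x)=S\cap H$ if $x\in H\leqslant G$, and $S(G/N,xN)$ is the image of $S$. Hence \eqref{hyp} passes to such subgroups and to quotients. If $S\subseteq N\trianglelefteqslant G$, then $S$ is invariant under every automorphism of $N$ that commutes with the action of $x$. By Baer's theorem \cite[12.3.7]{Rob}, a $p$-element $x$ lies in $\Op(G)$ if and only if $S=\{1\}$.

\begin{lem}\label{min}
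Let $(G,x)$ be a minimal counterexample. Then
\begin{itemize}
\item[$(1)$] $S\ne\{1\}$, but $S\cap H=\{1\}$ whenever $x\in H<G$;
\item[$(2)$] $x$ centralizes every $p'$-subgroup that it normalizes;
\item[$(3)$] $G$ and $x$ satisfy the hypotheses of Lemma~{\rm\ref{list}}.
\end{itemize}
\end{lem}
\begin{proof}
If $x\in H<G$, then $x\in\Op(H)$ by minimality. This gives $(1)$ and shows that $\langle x\rangle$ is weakly subnormal and $G=\langle x^G\rangle$. If $x$ normalizes a $p'$-subgroup $Q$, then $S(Q\langle x\rangle,x)$ is a set of $p$-elements of $Q$. So it is trivial, $x\in\Op(Q\langle x\rangle)$, and $(2)$ follows. In particular, $\operatorname{O}_{p'}(G)\leqslant\operatorname{Z}(G)$. By minimality, every proper quotient of $G$ is a $p$-group. As $G$ is not nilpotent, we obtain $\Op(G)=\operatorname{Z}(G)=1$.
\end{proof}

The next lemma is our source of periodic points.

\begin{lem}\label{point}
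Let $u,x\in G$ satisfy $u^2=(ux)^3=1$ and $x^6\ne1$. Then $a=ux^3$ is a nonidentity element of $S$. It is conjugate to $[u,x]$, which is inverted by $u$.
\end{lem}
\begin{proof}
We have $ux^{-1}u=xux$. Therefore,
$$
[a,x]=x^{-3}(ux^{-1}u)x^4=x^{-2}ux^5=a^{x^2}.
$$
By induction, $[a,{}_kx]=a^{x^{2k}}$, and so $a\in S$. Also, $[u,x]=uu^x=xux^2$ is inverted by $u$ and is conjugate to $a$. If $a=1$, then $x^6=u^2=1$.
\end{proof}

\section{Groups related to $PSL_2(q)$}

\begin{lem}\label{L2}
Let $p$ divide $q+1$, with $q\equiv-1\pmod4$ if $p=2$, and let $T$ be a cyclic subgroup of order $q+1$ in $PGL_2(q)$. If $a\in PSL_2(q)$ and all $aa^t$, $t\in T$, are $p$-elements, then $a$ normalizes $T$.
\end{lem}
\begin{proof}
Identify $SL_2(q)$ with the group of matrices
$$
\begin{pmatrix}\mu&\nu\\ \bar\nu&\bar\mu\end{pmatrix},\qquad \mu,\nu\in\mathbb F_{q^2},\quad \mu\bar\mu-\nu\bar\nu=1,
$$
where $\bar\mu=\mu^q$, so that $T$ acts by multiplying $\nu$ by the elements $\zeta$ with $\zeta^{q+1}=1$. Lift $a$ to such a matrix and suppose that $a$ does not normalize $T$. Then $\mu\nu\ne0$ and
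$$
\tr(aa^t)=\mu^2+\bar\mu^2+\nu\bar\nu(\zeta+\zeta^{-1}).
$$
Every $p$-element of $PSL_2(q)$ is conjugate into $T$, so the traces of its preimages belong to $\Lambda=\{\zeta+\zeta^{-1}\mid\zeta^{q+1}=1\}$. Thus the injective map $w\mapsto\mu^2+\bar\mu^2+\nu\bar\nu w$ takes $\Lambda$ into, and hence onto, itself. In particular, $\tr(aa^t)$ takes the values $2$ and $-2$. As $p\ne r$, the corresponding products are $1$ and $-1$.

The equality $a^t=a^{-1}$ gives $\mu=\bar\mu$. If $q$ is odd, the equality $a^{t'}=-a^{-1}$ also gives $\mu=-\bar\mu$, a contradiction. If $q$ is even, then $\tr a=0$ and $a$ is an involution, whereas $p$ is odd.
\end{proof}

\begin{lem}\label{M10}
Let $L=PSL_2(9)$, let $z\in M_{10}$ have order $8$, and put $D=\langle z^2\rangle$. Let $X$ be a $z$-invariant subset of $L$ such that all products of two elements of $X$ are $2$-elements. Then $X\subseteq\operatorname{N}_L(D)$.
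\end{lem}
\begin{proof}
Write $\mathbb F_9=\mathbb F_3(i)$, $i^2=-1$. We may assume that $D$ is the diagonal subgroup of $L$. Then $z$ interchanges the upper and lower triangular subgroups, and $D$ acts on the off-diagonal entries through the scalars $\zeta^{\pm1}$, $\zeta\in\{\pm1,\pm i\}$. The preimages in $SL_2(9)$ of nonidentity $2$-elements of $L$ have traces in $i\mathbb F_3$. Suppose that $a=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ represents an element of $X\setminus\operatorname{N}_L(D)$.

If $\beta\gamma=0$, let $b$ represent $a^z$. Then $a$ and $b$ are nondiagonal triangular matrices of opposite shapes. So the products $ab^t$, $t\in D$, are nonscalar and have four distinct traces. This is impossible.

If $\beta\gamma\ne0$, the traces $\tr(aa^t)=\alpha^2+\delta^2+\beta\gamma(\zeta+\zeta^{-1})$ fill an affine line over $\mathbb F_3$. It is contained in $\mathbb F_3\cup i\mathbb F_3$ and so equals $\mathbb F_3$ or $i\mathbb F_3$. In the former case, $aa^t$ takes both values $\pm1$. Then $\alpha=\delta=-\delta$ and $a$ normalizes $D$, a contradiction. In the latter case, $\beta\gamma=\pm i$ and $(\tr a)^2-2\in i\mathbb F_3$. Since $a$ is a nonscalar $2$-element, we have $(\tr a)^2\in\{0,-1\}$, and hence $(\tr a)^2=-1$. But then
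$(\alpha-\delta)^2=(\tr a)^2-4-4\beta\gamma=1\mp i$,
which is not a square in $\mathbb F_9$.
\end{proof}

\begin{prop}\label{rank1}
There are no minimal counterexamples in cases $(1)$--$(3)$ of Lemma~{\rm\ref{list}}.
\end{prop}
\begin{proof}
Suppose that $(G,x)$ is one.

\emph{Case}~$(1)$. Let $z$ be the automorphism of $L$ induced by $x^m$. If $z$ normalizes a Sylow $r$-subgroup $Q$ of $L$, then $x$ normalizes $\prod_{j<m}Q^{x^j}$ and, by Lemma~\ref{min}(2), centralizes it. This forces $m=1$ and $z=1$, which is absurd. So $z$ fixes no point of the projective line. Therefore, either $z$ lies in a cyclic subgroup $T$ of order $q+1$ in $PGL_2(q)$, or $z$ is an element of order $8$ in $M_{10}$.

We have $S\subseteq N$. Let $X$ be the projection of $S$ to $L$. Every $c\in\operatorname{C}_{\operatorname{Aut}(L)}(z)$ extends to an automorphism of $N$ commuting with $x$: it acts on $L^{x^j}$ as $x^{-j}cx^j$. Hence $X$ is invariant under $\operatorname{C}_{\operatorname{Aut}(L)}(z)$. By \eqref{hyp} and Lemmas~\ref{L2} and~\ref{M10}, $X$ lies in a proper $z$-invariant subgroup $H$ of $L$. As $S$ is $x$-invariant, it lies in the proper subgroup $\big(\prod_{j<m}H^{x^j}\big)\langle x\rangle$ of $G$, contrary to Lemma~\ref{min}(1).

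\emph{Case}~$(2)$. Apply \eqref{frob} to an involution and a field automorphism in the coset of $x$. By~\cite{Atlas}, only the three linear characters and the three characters of degree $7$ contribute, and the result is
$\frac{63\cdot84}{1512}\cdot3\cdot\left(1-\frac17\right)=9$.
So $x=uv$, where $u$, $v$, and $x$ have cycle types $2^41$, $3^21^3$, and $9$ on the projective line. The four transpositions of $u$ must join the five cycles of $v$ into a tree. One of them joins the two $3$-cycles, and the others attach the three fixed points. Hence $v$ has a cycle $(\omega,\omega_1,\omega_2)$ such that $\omega_1u$ and $\omega_2u$ are fixed by $v$. Then $x$ acts as
$$
\omega u\mapsto\omega_1\mapsto\omega_1u\mapsto\omega_2\mapsto\omega_2u\mapsto\omega .
$$
For the element $a\in S$ of Lemma~\ref{point}, we see that $aa^x=ux^2ux^4$ fixes $\omega$. Nonidentity $3$-elements of $PSL_2(8)$ have no fixed points, so $(x^2)^u=x^{-4}$ by \eqref{hyp}. Applying $u$ once more gives $x^2=x^8$, a contradiction.

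\emph{Case}~$(3)$. If $p$ divides $q+1$, then $x$ lies in a subgroup $T$ as in Lemma~\ref{L2}. Thus $S\subseteq\operatorname{N}_G(T)$, contrary to Lemma~\ref{min}(1). If $q=p$, we may assume that $x=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Lemma~\ref{point} applies with $u=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and $aa^x=ux^2ux^4$ has trace $6\ne\pm2$. So $aa^x$ is not a $p$-element.
\end{proof}

\section{Alternating, linear, and unitary groups}

\begin{prop}\label{alt}
There are no minimal counterexamples in case $(4)$ of Lemma~{\rm\ref{list}}.
\end{prop}
\begin{proof}
Write $p=3l+j$ with $j\in\{1,2\}$, and let $v$ be a product of $l$ disjoint $3$-cycles. Let $u$ be a product of $l-1+j$ disjoint transpositions, of which $l-1$ join the $3$-cycles into a chain and the others attach the fixed points of $v$ to this chain. Then $uv$ is a $p$-cycle, $u$ is even, and $u$ fixes $l+2-j\geqslant2$ points. After conjugation in $S_p$, we may assume that $uv=x$. An involution inverting a $p$-cycle has exactly one fixed point. So the element $a$ of Lemma~\ref{point} is not a $p$-element.
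\end{proof}

\begin{lem}\label{hook}
Let $n$ be an odd prime, let $\varepsilon q$ have order $n$ modulo $p$, and let $x\in SL_n^\varepsilon(q)$ be a nonidentity $p$-element. If $q^n$ exceeds an absolute constant, then $x=uv$ for some $u,v\in SL_n^\varepsilon(q)$ with $u^2=v^3=1$.
\end{lem}
\begin{proof}
For $d=2,3$, choose $g_d\in SL_n^\varepsilon(q)$ of order $d$ as follows. If $r\ne d$, the multiplicities of the $d$th roots of unity as eigenvalues of $g_d$ differ by at most $1$. If $r=d$, then $g_d$ has $\lceil n/d\rceil$ Jordan blocks. We show that the sum in \eqref{frob} for $g_2$, $g_3$, and $x$ in $GL_n^\varepsilon(q)$ is nonzero.

The centralizer of $x$ is a maximal torus $T$ of order $q^n-\varepsilon$. An irreducible character that does not vanish on $x$ is a constituent of a Deligne--Lusztig character $R_T(\theta)$, see \cite[\S7]{DL}. Since $n$ is prime, either $\pm R_T(\theta)$ is irreducible or $\theta$ factors through the determinant. At least one of $g_2,g_3$ is semisimple. It is nonscalar and has eigenvalue $1$, so it is not conjugate into $T$, and every $R_T(\theta)$ vanishes on it \cite[Theorem~4.2]{DL}. The remaining constituents are the products of linear characters with the unipotent characters $\chi_i$ labelled by the hooks $(n-i,1^i)$, $0\leqslant i<n$, see~\cite{LS}. Thus our sum is a positive multiple of
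\begin{equation}\label{sum}
1+\sum_{i=1}^{n-1}\frac{\chi_i(g_2)\chi_i(g_3)\overline{\chi_i(x)}}{\chi_i(1)}.
\end{equation}

The values of $\chi_i$ are given by
\begin{equation}\label{gen}
(1+y)\sum_{i=0}^{n-1}\pm\chi_i(g)y^i=\prod_{O}\prod_{m=0}^{k_O-1}\Big(1-(-y)^{|O|}(\varepsilon q)^{m|O|}\Big).
\end{equation}
Here $O$ runs over the orbits of $\lambda\mapsto\lambda^{\varepsilon q}$ on the eigenvalues of $g$, and $k_O$ is the number of Jordan blocks of $g$ with a given eigenvalue in $O$. The signs do not depend on $g$. Indeed, for $\varepsilon=1$, the character $\chi_{i-1}+\chi_i$ is Harish-Chandra induced from the character $\mathrm{St}\otimes1$ of $GL_i(q)\times GL_{n-i}(q)$. Its value at $g$ is the sum of $\mathrm{St}(g|_E)$ over the $g$-invariant subspaces $E$ of dimension $i$. Only those $E$ on which $g$ is semisimple contribute, and the $q$-binomial theorem yields \eqref{gen}. The case $\varepsilon=-1$ follows by Ennola duality~\cite{Kaw}.

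Put $D_i=(n-1)+\dots+(n-i)\geqslant in/2$. By \eqref{gen}, we have $\chi_i(x)=\pm1$ and $\chi_i(1)\geqslant c_1q^{D_i}$ for an absolute constant $c_1>0$.

For every eigenvalue of $g_d$, with $k$ Jordan blocks say, write down the progression $1,q,\dots,q^{k-1}$. Since $1$ is an eigenvalue, the factor $1+y$ in \eqref{gen} cancels. Hence $|\chi_i(g_d)|$ is at most the $i$th elementary symmetric function of all the numbers written. By the choice of $g_d$, if $q^m$ occurs among these numbers, then at most $n-dm$ of them are $\geqslant q^m$. So the $j$th largest is at most $q^{(n-j)/d}$, and any product of $i$ of them is at most $q^{D_i/d}$. An elementary symmetric function of a single progression is at most $\prod_{j\geqslant1}(1-2^{-j})^{-1}<4$ times its largest term. There are at most $d$ progressions, and therefore
$$
|\chi_i(g_d)|\leqslant4^d(i+1)^{d-1}q^{D_i/d}.
$$
Consequently, the $i$th summand in \eqref{sum} has absolute value at most $4^5c_1^{-1}(i+1)^3(q^n)^{-i/12}$. The sum of these bounds over $i\geqslant1$ tends to $0$ as $q^n\to\infty$.
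\end{proof}

\begin{prop}\label{lin}
There are at most finitely many minimal counterexamples in case $(5)$ of Lemma~{\rm\ref{list}}.
\end{prop}
\begin{proof}
If $q^n$ is large, then Lemmas~\ref{hook} and~\ref{point} give a nonidentity element $a\in S$ conjugate to its inverse. Suppose that $a$ is a $p$-element. Its preimage of $p$-power order in $SL_n^\varepsilon(q)$ is also conjugate to its inverse, because $p$ does not divide $q-\varepsilon$. The eigenvalues of this preimage form one orbit of $\lambda\mapsto\lambda^{\varepsilon q}$. So $-1$ is a power of $\varepsilon q$ modulo $p$, which is impossible as $n$ is odd.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{finite}}

The exceptional groups require geometric arguments. Here we only state the result; it is proved in Section~\ref{SecExc}.

\begin{prop}\label{exc}
There are at most finitely many minimal counterexamples in case $(6)$ of Lemma~{\rm\ref{list}}.
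\end{prop}

\begin{proof}[Proof of Theorem~{\rm\ref{finite}}]
By Lemma~\ref{min}(3), every minimal counterexample occurs in Lemma~\ref{list}. All its cases are accounted for in Table~\ref{T}. In cases $(5)$ and $(6)$, the multiplicative group modulo $p$ has an element of order at least $3$, so $p\geqslant5$. In case $(7)$, we also have $p\geqslant5$.
\end{proof}

\begin{table}[ht]
\caption{Minimal counterexamples}\label{T}
\begin{tabular}{|c|c|c|}
\hline
Case of Lemma~\ref{list}&Minimal counterexamples&Justification\\
\hline\hline
$(1)$--$(3)$&none&Proposition~\ref{rank1}\\ \hline
$(4)$&none&Proposition~\ref{alt}\\ \hline
$(5)$&at most finitely many&Proposition~\ref{lin}\\ \hline
$(6)$&at most finitely many&Proposition~\ref{exc}\\ \hline
$(7)$&at most finitely many&seven groups\\ \hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
If the conjecture fails for $p$, then it has a minimal counterexample for $p$. By Theorem~\ref{finite}, $p\geqslant5$ and $p$ divides the order of one of finitely many groups.
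\end{proof}

\section{Calculations in exceptional groups}\label{SecExc}

In this section, $G$ and $p$ are as in case $(6)$ of Lemma~\ref{list} and $x\in G$ is a nonidentity $p$-element. Write $G=\bG^F$, where $\bG$ is a simply connected simple algebraic group over $\Bbbk=\overline{\mathbb F}_r$ of type $C_2$, $G_2$, $D_4$, $F_4$, or $E_8$. We have $F=\sigma\gamma$, where $\sigma$ is a standard Frobenius map and $\gamma$ is the identity, a triality, or a special isogeny. All varieties and morphisms below have bounded complexity. So Lemma~\ref{LW} applies to them once $q$ exceeds an absolute constant, which we assume from now on.

It is well known that, for these $p$, every nonidentity $p$-element of $G$ is regular semisimple and that the maximal torus $\bT=\operatorname{C}_{\bG}(x)$ contains a Sylow $p$-subgroup of $G$. The Weyl group $W$ of $\bT$ contains $-1$. We fix a preimage $n_0$ of $-1$ in $\operatorname{N}_{\bG}(\bT)$ and put $K=\Bbbk(\bT)$. Since $\Bbbk[\bT]$ is integrally closed and its units are the scalar multiples of characters, we have the following fact:
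\begin{itemize}
\item[$(*)$] if a monic polynomial over $\Bbbk[\bT]$ whose constant term is a unit splits over $K$, then its roots are scalar multiples of characters.
\end{itemize}

For a nonidentity $p$-element $a\in G$, put $f_a(t)=at^{-1}at$ and
$$
Y_a=\{(t,\tau)\in\bT\times\bT\mid \tau\text{ is regular and conjugate in $\bG$ to }f_a(t)\}.
$$
As $f_a(1)=a^2$ is regular, $Y_a$ is an \'etale $W$-covering of a nonempty open subset of $\bT$. The group $W$ permutes its irreducible components transitively. Let $W_a$ be the stabilizer of one of them; it is defined up to conjugacy.

\begin{lem}\label{cheb}
Suppose that $f_a(t)$ is a $p$-element for every $t\in\bT^F$. Then $W_a$ contains no reflections. If $-1\in W_a$, then $F$ has trace zero on the character group of $\bT$.
\end{lem}
\begin{proof}
Let $Y$ be the component stabilized by $W_a$. The endomorphism $F$ permutes the components of $Y_a$, so $w_1F(Y)=Y$ for some $w_1\in W$. Let $w\in W_aw_1$. By Lemma~\ref{LW}, $wF$ fixes a point $(t,\tau)\in Y$. Then $t\in\bT^F$, and so $f_a(t)$ is a regular $p$-element of $G$. Hence $\tau=h\tau_0$ for some $h\in W$ and $\tau_0\in\bT^F$. The equality $wF(h\tau_0)=h\tau_0$ gives $wF(h)=h$, because $\tau_0$ has trivial stabilizer in $W$. Thus $wF=hFh^{-1}$ on $\bT$. Consequently, all elements of $W_aw_1F$ have the same determinant and trace on the character group as $F$. Both claims follow.
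\end{proof}

The set $S$ is invariant under $\bT^F$. Therefore, in a counterexample, Lemma~\ref{cheb} applies to every nonidentity $a\in S$.

\begin{lem}\label{Sz}
If $G={}^2B_2(q)$ and $a$ is a $p$-element of $G$ that does not normalize $\bT$, then $W_a\ne1$.
\end{lem}
\begin{proof}
Let $e_\mu$ be a basis of weight vectors in the natural module of $\bG=Sp_4(\Bbbk)$, and write $ae_\nu=\sum_\mu a[\mu,\nu]e_\mu$. As $|\bT^F|=q\pm\sqrt{2q}+1$, the Frobenius map $F^2$ permutes the four weights by a rotation $\rho$ with $\rho^2=-1$. Hence $a[\mu,\nu]=0$ implies $a[\rho\mu,\rho\nu]=0$.

Suppose that $a[-\mu,\mu]=0$ for one, and so for every, weight $\mu$. This means that $a\notin\mathbf Pn_0\mathbf P$ whenever $\mathbf P\supseteq\bT$ is the stabilizer of a line. Applying $F$, we see that the same is true for the stabilizers of isotropic planes. In other words, the $2\times2$ minor of $a$ with columns $\mu,\rho\mu$ and rows $-\mu,-\rho\mu$ vanishes. This gives $a[\rho^2\mu,\rho\mu]\,a[\rho^{-1}\mu,\mu]=0$. Replacing $\rho$ with $\rho^{-1}$ if necessary, we obtain $ae_\mu=d_\mu e_\mu+b_\mu e_{\rho\mu}$ for all $\mu$. Since $ae_\mu$ is orthogonal to $ae_{\rho\mu}$, we have $d_\mu b_{\rho\mu}=0$. So either all $d_\mu$ or all $b_\mu$ vanish, and $a$ normalizes $\bT$, a contradiction.

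Thus, in
$$
\tr f_a(t)=\sum_{\mu,\nu}a[\mu,\nu]\,a[\nu,\mu]\,(\mu-\nu)(t),
$$
the four characters $2\mu$ have nonzero coefficients. The constant term is $\sum_\mu a[\mu,\mu]^2=(\tr a)^2$. It is nonzero too: if $\lambda_1^{\pm1},\lambda_2^{\pm1}$ are the eigenvalues of $a$ and $\tr a=0$, then $\lambda_2=\lambda_1^{\pm1}$ and $a$ is not regular. So $\tr f_a$ involves at least five characters. If $W_a=1$, then the characteristic polynomial of $f_a$ splits over $K$, and $\tr f_a$ involves at most four characters by $(*)$.
\end{proof}

For the other groups, we use a sufficient condition for $W_a$ to contain a reflection. Let $\Omega$ be the intersection of the big cells $\bB n_0\bB$ over all Borel subgroups $\bB\supseteq\bT$. It is an $F$-stable open subset of $\bG$.

Fix a system of simple roots, a simple root $\alpha$, and a cocharacter $\lambda$ such that $\langle\alpha,\lambda\rangle=0$ and $\langle\beta,\lambda\rangle>0$ for all other simple roots $\beta$. For every simple root $\beta$, let $V_\beta$ be the irreducible module whose highest weight is the fundamental weight $\omega_\beta$. Let $V_\beta^{\pm}$ be the eigenspaces of $\lambda$ with the extreme weights $\pm\langle\omega_\beta,\lambda\rangle$. They have dimension $1$ if $\beta\ne\alpha$. If $\beta=\alpha$, they are natural modules for the root subgroup $SL_2(\alpha)$. An element $a\in\bG$ has corner blocks
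$$
a_+\colon V_\beta^+\to V_\beta^-,\qquad a_-\colon V_\beta^-\to V_\beta^+
$$
with respect to the eigenspace decomposition of $\lambda$. Both are invertible if $a\in\Omega$. For $\beta=\alpha$, put
$$
\theta_a(t)=\tr(a_+t^{-1}a_-t),\qquad t\in\bT.
$$
This is a linear combination of the characters $-2\omega_\alpha$, $\alpha-2\omega_\alpha$, and $2\alpha-2\omega_\alpha$, whose coefficients are regular functions of $a$. We call $a$ \emph{nondegenerate} if $a\in\Omega$ and all three coefficients are nonzero.

\begin{lem}\label{corner}
If $a\in G$ is a nondegenerate $p$-element, then $W_a$ contains a reflection.
\end{lem}
\begin{proof}
Let $t_0\in\bT(K)$ be the generic point, let $E=K((s))$, and put $t=t_0\lambda(s)\in\bT(E)$. Choose a point $(t,\tau)$ of $Y_a$ over a separable closure of $E$. The absolute Galois group of $E$ acts on $\tau$ through a subgroup $W_1$ of a conjugate of $W_a$. Let $\eta$ be the rational cocharacter such that $\mu(\tau)$ has valuation $-\langle\mu,\eta\rangle$ for every character $\mu$. We may choose $\tau$ so that $\eta$ is dominant. The valuation is Galois invariant, so $W_1$ fixes $\eta$.

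Put $M=\langle\omega_\beta,\lambda\rangle$. The matrix of $s^{2M}t^{-1}at$ on $V_\beta$ has entries in $K[[s]]$, and modulo $s$ its only nonzero block is $t_0^{-1}a_-t_0$. So $s^{2M}f_a(t)$ also has entries in $K[[s]]$, and the nonzero eigenvalues of its reduction are those of the invertible operator $a_+t_0^{-1}a_-t_0$ on $V_\beta^-$. It follows that the least valuation of an eigenvalue of $f_a(t)$ on $V_\beta$ is $-2M$. Thus $\langle\omega_\beta,\eta\rangle=2\langle\omega_\beta,\lambda\rangle$ for all $\beta$, and $\eta=2\lambda$. The stabilizer of $\lambda$ in $W$ is generated by the reflection in $\alpha$. So it remains to show that $W_1\ne1$.

If $W_1=1$, then $\tau\in\bT(E)$ and all eigenvalues of $f_a(t)$ lie in $E$. Taking $\beta=\alpha$, we see that the quadratic characteristic polynomial of $a_+t_0^{-1}a_-t_0$ splits over $K$. By $(*)$, $\theta_a$ involves at most two characters, a contradiction.
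\end{proof}

\begin{lem}\label{exist}
Let $G\ne{}^2B_2(q)$. For a suitable choice of the simple roots and of $\alpha$, there is $u\in G$ such that $u^2=(ux)^3=1$ and $ux^3$ is nondegenerate.
\end{lem}
\begin{proof}
Let $\Sigma$ be a set of $\dim\bT$ pairwise orthogonal roots. In type $F_4$, we require that two of them be long and two be short. In each type, $\Sigma$ is unique up to signs and the action of $W$. The subgroups $SL_2(\beta)$, $\beta\in\Sigma$, commute with one another; in type $F_4$, this uses $r=2$. Let $C$ be the conjugacy class in $\bG$ of a product of elements of order $3$, one from each $SL_2(\beta)$. Such elements form a single class in $SL_2(\Bbbk)$. So, by the uniqueness of $\Sigma$, the class $C$ is $F$-stable. Choose the simple roots so that one of them, $\alpha$, belongs to $\Sigma$.

All elements of $n_0\bT$ have the same square. By \cite[Lemma~3.1]{AH}, it is the value at $-1$ of the sum of the positive coroots. In types $G_2$, $D_4$, $F_4$, and $E_8$, this sum is divisible by $2$ in the coroot lattice. So every element of $n_0\bT$ is an involution.

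Consider the $F$-stable variety
$$
Z=\{u\in\Omega\mid u^2=1,\ ux\in C\}.
$$

\emph{Step}~1: \emph{there is $u_0\in Z$ with $u_0x^3$ nondegenerate.} The images of the coroots of $\Sigma$ generate $\bT$. So $x=\prod_{\beta\in\Sigma}x_\beta$, where $x_\beta=\operatorname{diag}(\xi_\beta,\xi_\beta^{-1})\in SL_2(\beta)$. The order of $\xi_\beta^2=\beta(x)$ is a nontrivial power of $p\geqslant5$. Put
$$
u_\beta=\begin{pmatrix}d_\beta&1\\ c_\beta&-d_\beta\end{pmatrix}\in SL_2(\beta),\qquad d_\beta=\frac{-1}{\xi_\beta-\xi_\beta^{-1}},\quad c_\beta=-1-d_\beta^2,
$$
and $u_0=\prod_\beta u_\beta$. If $c_\beta=0$, then $\beta(x)+\beta(x)^{-1}=1$ and $\beta(x)^6=1$, which is false. So both off-diagonal entries of each $u_\beta$ are nonzero. As the product of the reflections in the roots of $\Sigma$ is $-1$, it follows that $u_0\in\Omega$. Each $u_\beta$ has trace $0$, so $u_0$ is conjugate to an element of $n_0\bT$ and $u_0^2=1$. Each $u_\beta x_\beta$ is nonscalar of trace $-1$, and so has order $3$. Thus $u_0\in Z$.

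Write $a=u_0x^3=a_\alpha a'$, where $a_\alpha=u_\alpha x_\alpha^3$ and $a'$ centralizes $SL_2(\alpha)$. Since $a\in\Omega$, the corner blocks of $a'$ on $V_\alpha$ are isomorphisms of $SL_2(\alpha)$-modules. Therefore, $\theta_a(t)$ is a nonzero multiple of $(\alpha-2\omega_\alpha)(t)$ times the trace of $a_\alpha t^{-1}a_\alpha t$ in $SL_2(\alpha)$. This trace equals
$$
c_\alpha\big(\alpha(t)+\alpha(t)^{-1}\big)+d_\alpha^2\big(\xi_\alpha^6+\xi_\alpha^{-6}\big).
$$
Its three coefficients are nonzero, because $\alpha(x)^6\ne\pm1$. So $a$ is nondegenerate.

\emph{Step}~2: \emph{$Z$ is irreducible.} Let $\bB=\bT\bU$ be a Borel subgroup with unipotent radical $\bU$. The set $Z$ is nonempty and open in
$$
Z_{\bB}=\{u\in\bB n_0\bB\mid u^2=1,\ ux\in C\},
$$
so it suffices to show that $Z_{\bB}$ is irreducible. By the uniqueness of the Bruhat decomposition, the involutions in $\bB n_0\bB$ are precisely the elements $u=y^{-1}ny$ with $n\in n_0\bT$ and $y\in\bU$. For such $u$, the product $ux$ is conjugate to $nyxy^{-1}$. Since $x$ is regular, $(n,y)\mapsto nyxy^{-1}$ is an isomorphism of varieties $n_0\bT\times\bU\to n_0\bB$. Hence $Z_{\bB}\cong C\cap n_0\bB$. The latter variety is the image of $C\cap\bB n_0\bB$ under the morphism $y_1ny_2\mapsto ny_2y_1$. Finally, $C\cap\bB n_0\bB$ is open in the irreducible variety $C$.

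By Step~1, the elements $u\in Z$ with $ux^3$ nondegenerate form a nonempty open subset of $Z$. By Step~2 and Lemma~\ref{LW}, this subset contains a fixed point of $F$.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{exc}}]
Let $(G,x)$ be a minimal counterexample with $q$ large.

Suppose that $G={}^2B_2(q)$ and take $1\ne a\in S$. By Lemma~\ref{min}(1), $a$ does not normalize $\bT$. By Lemmas~\ref{Sz} and~\ref{cheb}, $W_a$ is a nontrivial subgroup without reflections in the dihedral group $W$ of order $8$. So $-1\in W_a$. But the trace of $F$ on the character group of $\bT$ is $\pm\sqrt{2q}\ne0$, contrary to Lemma~\ref{cheb}.

Otherwise, take $u$ as in Lemma~\ref{exist}. By Lemma~\ref{point}, $a=ux^3$ is a nonidentity element of $S$, and so it is a $p$-element. By Lemma~\ref{corner}, $W_a$ contains a reflection, again contrary to Lemma~\ref{cheb}.

Thus $q$ is bounded, and the proof is complete.
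\end{proof}

\section{Final remarks and open problems}

To prove Conjecture~\ref{C} in full, one has to exclude the seven groups in case $(7)$ of Lemma~\ref{list} and the small groups in cases $(5)$ and $(6)$. For a given pair $(G,x)$, it suffices to find two elements of $S$ whose product is not a $p$-element. The main obstacle to a computer verification is the unspecified constant in Lemma~\ref{LW}.

This suggests two questions. For which $n$ and $q$ does the conclusion of Lemma~\ref{hook} hold? Can Lemma~\ref{cheb} be replaced by an exact count valid for all $q$, as it is for $PSL_2(q)$ in Lemma~\ref{L2}?

The group $M_{23}$ needs a different source of periodic points. The only maximal subgroup containing its element $x$ of order $23$ has odd order, and $M_{23}$ is not $(2,3)$-generated~\cite{Wol}. So there is no element $u$ to which Lemma~\ref{point} applies.

\begin{thebibliography}{99}

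\bibitem{AH} J. Adams, X. He, Lifting of elements of Weyl groups, J. Algebra 485 (2017), 142--165.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, Atlas of finite groups, Clarendon Press, Oxford, 1985.

\bibitem{DL} P. Deligne, G. Lusztig, Representations of reductive groups over finite fields, Ann. of Math. (2) 103 (1976), 103--161.

\bibitem{GM} R. Guralnick, G. Malle, Variations on the Baer--Suzuki theorem, Math. Z. 279 (2015), 981--1006.

\bibitem{GTT} R. M. Guralnick, H. P. Tong-Viet, G. Tracey, Weakly subnormal subgroups and variations of the Baer--Suzuki theorem, arXiv:2402.00804.

\bibitem{GTr} R. M. Guralnick, G. Tracey, On the generalized Fitting height and insoluble length of finite groups, Bull. Lond. Math. Soc. 52 (2020), 924--931.

\bibitem{Hr} E. Hrushovski, The elementary theory of the Frobenius automorphisms, arXiv:math/0406514.

\bibitem{JKZ} F. Jouve, E. Kowalski, D. Zywina, Splitting fields of characteristic polynomials of random elements in arithmetic groups, Israel J. Math. 193 (2013), 263--307.

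\bibitem{Kaw} N. Kawanaka, Generalized Gelfand--Graev representations and Ennola duality, Adv. Stud. Pure Math. 6 (1985), 175--206.

\bibitem{KS} E. Khukhro, P. Shumyatsky, On finite groups containing an element whose Engel sink is small, arXiv:2605.08607.

\bibitem{LM} F. L\"ubeck, G. Malle, $(2,3)$-generation of exceptional groups, J. London Math. Soc. (2) 59 (1999), 109--122.

\bibitem{LS} G. Lusztig, B. Srinivasan, The characters of the finite unitary groups, J. Algebra 49 (1977), 167--171.

\bibitem{MSW} G. Malle, J. Saxl, T. Weigel, Generation of classical groups, Geom. Dedicata 49 (1994), 85--116.

\bibitem{Rob} D. J. S. Robinson, A course in the theory of groups, 2nd ed., Springer, New York, 1996.

\bibitem{SV} K. V. Shuddhodan, Y. Varshavsky, The Hrushovski--Lang--Weil estimates, Algebr. Geom. 9 (2022), 651--687.

\bibitem{Wol} A. J. Woldar, On Hurwitz generation and genus actions of sporadic groups, Illinois J. Math. 33 (1989), 416--437.

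\end{thebibliography}

\end{document}
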